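\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\newcommand{\clasp}[3]{%
\begin{scope}[xshift=#1]
\draw[very thick,#2] (0.4,0) arc (0:-90:1.9 and 0.6);
\draw[very thick,#3] (-0.4,0) arc (180:90:1.9 and 0.6);
\draw[line width=6pt,white] (-1.5,0.6) arc (90:0:1.9 and 0.6);
\draw[line width=6pt,white] (1.5,-0.6) arc (270:180:1.9 and 0.6);
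\draw[very thick,#2] (-1.5,0.6) arc (90:0:1.9 and 0.6);
\draw[very thick,#3] (1.5,-0.6) arc (270:180:1.9 and 0.6);
\end{scope}}

\title[Branched covers and topologically slice knots]{An infinite rank summand of topologically slice knots from branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\cC_{TS}$ for the group of smooth concordance classes of topologically slice knots. Work of Hom and of Ozsv\'ath-Stipsicz-Szab\'o, based on knot Floer homology, shows that $\cC_{TS}$ has a $\Z^\infty$ summand. We give a short proof that does not use knot Floer homology. It applies crossing changes to the cyclic branched covers of negative cables of a Whitehead double, and the only non-zero Floer invariant whose value is needed is the correction term of the Poincar\'e sphere.
\end{abstract}

\maketitle

\section{Introduction}
Smooth concordance classes of knots in $S^3$ form a countable abelian group $\cC$ under connected sum. The classes of knots that bound locally flat disks in $B^4$ form the \emph{topologically slice subgroup} $\cC_{TS}$. By Freedman's theorem \cite[Theorem 11.7B]{FQ}, it contains the subgroup $\cC_\Delta$ generated by knots of Alexander polynomial one. It lies in the kernel $\cA$ of Levine's homomorphism \cite{Levine} to the algebraic concordance group.

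Endo \cite{Endo} found infinitely many independent elements of $\cC_{TS}$. Splitting off a free summand requires homomorphisms to $\Z$, and the invariants $\tau$, $\delta$, and $s$ led to summands of rank one, two, and three \cite{Livingstoncomp, MO, Livingstondistinct}. The subject of this paper is the main theorem of Hom's article \cite{Hom}, in which $\Z^\infty$ denotes the free abelian group of countably infinite rank.

\begin{Theorem}
\label{thm:main}
There is a direct summand of $\cC_{TS}$ isomorphic to $\Z^\infty$.
\end{Theorem}

\noindent The argument in \cite{Hom} uses the invariant $\varepsilon$; one of its algebraic steps was later withdrawn \cite{Homcorrection}. Ozsv\'ath-Stipsicz-Szab\'o \cite{OSS} proved the theorem by constructing the invariant $\Upsilon$ and computing parts of the knot Floer complexes of certain cables. Other proofs with $\Upsilon$ are due to Kim-Park \cite{KimPark}, Chen \cite{Chen}, and Feller-Park-Ray \cite{FPR}, and Dai-Hom-Stoffregen-Truong \cite{DHST} gave a proof with a further family of homomorphisms. All of these rest on the knot Floer complex. The shortest, those in \cite{Chen, FPR}, need the construction and structural properties of $\Upsilon$ together with results on the knot Floer invariants of satellites.

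Our proof uses only the correction term $d$ of a closed $3$-manifold \cite{OS}. Beyond the facts that make $d$ a source of concordance homomorphisms, we need to know that it does not decrease under $-1$ surgery and that it is negative for $+1$ surgery on the right-handed trefoil. No chain complex, genus bound, or Floer-theoretic satellite formula appears. The proof also gives the following statements from \cite{Hom} and \cite{KimPark}.

\begin{Corollary}
\label{cor:main}
Each of $\cA$ and $\cC_\Delta$ has a direct summand isomorphic to $\Z^\infty$.
\end{Corollary}

We first reduce the problem to one of linear independence. The next proposition is a form of Specker's theorem \cite{Specker} that countable subgroups of $\prod_{k \geq 1} \Z$ are free.

\begin{proposition}
\label{prop:algebra}
If $G$ is a countable abelian group and $\Hom(G, \Z)$ has infinite rank, then $G$ has a direct summand isomorphic to $\Z^\infty$.
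\end{proposition}

\noindent This spares us from finding the exact value of any non-zero invariant of our knots. In exchange, and unlike the proofs with $\Upsilon$, we do not name a basis for the summand or show that it also splits off from $\cC$.

Let $\Sigma_q(K)$ be the $q$-fold cyclic cover of $S^3$ branched over $K$. For each prime power $q$, a correction term of $\Sigma_q(K)$ defines a homomorphism $\delta_q \colon \cC \to \Z$, due to Manolescu-Owens \cite{MO} for $q=2$ and to Jabuka \cite{Jabuka} in general. We evaluate these homomorphisms on the knots
\[ K_n = D_{n,-1}, \qquad n \geq 1. \]
Here $D$ is the positively clasped untwisted Whitehead double of the right-handed trefoil $T$, and $J_{n,-1}$ is the cable of $J$ that winds $n$ times along the longitude and $-1$ times along the meridian.

\begin{proposition}
\label{prop:divides}
For all positive integers $n$ and $q$, the manifold $\Sigma_q(K_n)$ is an integer homology sphere, and
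\[ d(\Sigma_q(K_n)) = 0 \quad \textup{if and only if} \quad q \textup{ divides } n. \]
\end{proposition}

\noindent It follows at once that all of the $\delta_q$ are linearly independent on $\cC_\Delta$. For comparison, Jabuka \cite{Jabuka} showed that for each odd prime $p$ the family $\{\delta_{p^k}\}$ has infinite rank on the whole of $\cC$, and he left the case $p=2$ open.

The proof of Proposition \ref{prop:divides} views $K_n$ as a satellite in two ways. As a satellite of $T$, it has a positive companion, which forces $d \leq 0$; the clasp makes the inequality strict when $q \nmid n$. As a satellite of $D$, it has a negative pattern, which forces $d \geq 0$ when $q \mid n$.

The tools for these estimates are known. The decomposition of a branched cover of a satellite goes back to Seifert \cite{Seifert}. Cochran-Gompf \cite{CochranGompf} applied definite cobordisms arising from crossing changes to Whitehead doubles, and cobordisms from the double cover of a satellite to surgeries on its companion are used in \cite{HeddenKirk, HeddenPinzon}. The case $n=1$, $q=2$ of Proposition \ref{prop:divides} is in \cite{MO}, and the positive cables $D_{n,1}$ are the knots used in \cite{KimPark, FPR}. The work closest to ours in method is that of Lidman, Miller, and Pinz\'on-Caicedo \cite{LMP}, who bound correction terms of branched covers by twisting the lifted axis of a pattern, in order to show that certain satellite operators are not homomorphisms. Section \ref{sec:links} adapts their constructions. What we add is the choice of opposite signs for the cable and the companion, which makes the two estimates meet, and the resulting route to Theorem \ref{thm:main}.

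Before turning to topology, we dispose of the algebra.

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
List the elements of $G$ as $g_1, g_2, \ldots$. We choose $\varphi_k \in \Hom(G, \Z)$ and $x_k \in G$ inductively so that
\[ \varphi_k(x_k)=1 \qquad \textup{and} \qquad \varphi_k(g_j)=\varphi_k(x_j)=0 \quad \textup{for } j<k. \]
Since $\Hom(G,\Z)$ has infinite rank, some non-zero homomorphism satisfies the finitely many vanishing conditions. Dividing it by a generator of its image gives a surjection $\varphi_k$, and we then choose $x_k$.

Each element of $G$ is killed by all but finitely many $\varphi_k$, so $\Phi=(\varphi_1, \varphi_2, \ldots)$ maps $G$ to the direct sum $\Z^\infty$. The $k$th coordinate of $\Phi(x_k)$ is one and all later coordinates are zero. Hence $\Phi$ is surjective, and it splits because $\Z^\infty$ is free.
\end{proof}

\begin{org}
Section \ref{sec:d} states the facts about correction terms that we quote. Section \ref{sec:links} describes branched covers of satellites in terms of links and proves a crossing change inequality. Proposition \ref{prop:divides} is proved in Section \ref{sec:comp}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.
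\end{org}

\section{Correction terms and the invariants $\delta_q$}
\label{sec:d}
Manifolds and links are smooth and oriented, and a \emph{homology sphere} is an integer homology $3$-sphere. We write $Y_r(c)$ for the result of $r$ surgery on a knot $c$ in a homology sphere $Y$.

\subsection{The correction term}
Ozsv\'ath-Szab\'o \cite{OS} assign to a homology sphere $Y$ an even integer $d(Y)$. It satisfies
\begin{equation}
\label{eqn:surgery}
d(Y) \leq d(Y_{-1}(c)) \quad \textup{for every knot } c \subset Y
\end{equation}
by \cite[Section 9]{OS}, and $d(S^3)=0$ and $d(S^3_{1}(T))=-2$ by \cite[Sections 4 and 8]{OS}. Since $-1$ surgery on the core of the surgery solid torus turns $S^3_{1/2}(T)$ into $S^3_1(T)$, we have
\begin{equation}
\label{eqn:half}
d(S^3_{1/2}(T)) \leq -2.
\end{equation}

\subsection{Concordance homomorphisms}
The correction term is defined more generally for a rational homology sphere with a spin$^c$ structure. If $q$ is a prime power, then $\Sigma_q(K)$ is a rational homology sphere with a canonical spin$^c$ structure $\mathfrak{s}_0$, and
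\[ \delta_q \colon \cC \to \Z, \qquad \delta_q(K) = 2\, d(\Sigma_q(K), \mathfrak{s}_0) \]
is a homomorphism \cite[Theorem 1.1]{MO}, \cite[Theorem 1.2]{Jabuka}. This reflects the additivity of $d$ and the fact that the $q$-fold cover of $B^4$ branched over a slice disk is a rational homology ball. When $\Sigma_q(K)$ is a homology sphere, $\delta_q(K)=2d(\Sigma_q(K))$. We use none of the computations or independence results of \cite{MO, Jabuka}.

\section{Homology spheres associated to links}
\label{sec:links}
In this section we set up a version of the construction in \cite[Section 2]{LMP} that allows a different companion on each component. We write $E(L)$ for the exterior of a link $L \subset S^3$ and $O$ for the unknot. The meridian and Seifert longitude of a knot $J$ are $\mu_J$ and $\lambda_J$.

\begin{definition}
Let $L=L_1 \cup \dots \cup L_q$ be a link in $S^3$. Let $m_i$ be the meridian of $L_i$, and let $\ell_i$ be the longitude of $L_i$ whose linking number with the \emph{whole} link $L$ is zero. Given knots $J_1, \ldots, J_q$, define
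\[ Y(L; J_1, \ldots, J_q) = E(L) \cup E(J_1) \cup \dots \cup E(J_q), \]
where the gluing identifies $\mu_{J_i}$ with $\ell_i$ and $\lambda_{J_i}$ with $m_i$. We abbreviate $Y(L; J, \ldots, J)$ to $Y(L;J)$.
\end{definition}

\noindent The gluing maps reverse the boundary orientations, so every piece keeps its orientation as a subset of $S^3$. The result is a homology sphere, because we have replaced a neighborhood of each $L_i$ by a homology solid torus in which $m_i$ bounds.

\begin{lemma}
\label{lem:values}
We have the following identifications.
\begin{enumerate}
\item \label{it:O} $Y(L;O)=S^3$ for every link $L$.
\item \label{it:unlink} If $L$ is an unlink, then $Y(L;J)=S^3$ for every knot $J$.
\item \label{it:half} If $L_1$ is unknotted and $\lk(\ell_1, L_1)=-2$, then $Y(L; T, O, \ldots, O)=S^3_{1/2}(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gluing in $E(O)$ restores the neighborhood of $L_i$, which proves (\ref{it:O}). The exterior of an unlink is a connected sum of solid tori in which the $\ell_i$ bound disks. Thus in (\ref{it:unlink}) we get a connected sum of copies of $E(J)$ filled along $\mu_J$, each of which is $S^3$. In (\ref{it:half}), the manifold is the union of $E(T)$ and the solid torus $E(L_1)$, in which $\ell_1+2m_1=\mu_T+2\lambda_T$ bounds a disk.
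\end{proof}

\begin{lemma}
\label{lem:crossing}
Changing a positive crossing to a negative one, either in $L$ or in one of the $J_i$, does not decrease $d(Y(L; J_1, \ldots, J_q))$.
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be the manifolds before and after the change. Choose a crossing disk $F$, which the two strands pierce in opposite directions, and let $c=\partial F$. Surgery on $c$ with coefficient $-1$ relative to $F$ puts a right-handed full twist in these strands. This adds two negative crossings and so performs the crossing change.

The twist preserves meridians, and it changes the linking number of cycles $a$ and $b$ by $\lk(a,c)\lk(b,c)$. Since $c$ has total linking number zero with the link or knot being changed, the longitudes $\ell_i$ and $\lambda_{J_i}$ are preserved too. Therefore $Y'$ is obtained from $Y$ by surgery on $c$ with coefficient $-1$ relative to $F$.

It remains to see that $F$ gives the Seifert framing of $c$ in $Y$. The part of $F$ in the relevant exterior is bounded by $c$ and two meridians of opposite signs. If the crossing is in $J_i$, join the meridians by an annulus in $\partial E(J_i)$. If it is in $L$, the meridians are identified with Seifert longitudes of companions, and we cap them off with disjoint Seifert surfaces. Either way we get an oriented surface in $Y$ that has boundary $c$ and agrees with $F$ near $c$. Hence $Y'=Y_{-1}(c)$, and \eqref{eqn:surgery} applies.
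\end{proof}

Now let $U \cup \eta$ be a two-component link with unknotted components. We regard $U$ as a pattern in the solid torus $E(\eta)$. Its untwisted satellite $U(J)$ with companion $J$ is the image of $U$ in $Y(\eta;J)=E(\eta) \cup E(J)=S^3$.

\begin{lemma}
\label{lem:cover}
Suppose that $q$ divides $\lk(U, \eta)$, and let $L$ be the preimage of $\eta$ in $\Sigma_q(U)=S^3$. Then the longitudes $\ell_i$ of $L$ are the lifts of $\lambda_\eta$, and
\[ \Sigma_q(U(J)) = Y(L;J). \]
\end{lemma}

\begin{proof}
The link $L$ has $q$ components, each mapping homeomorphically to $\eta$. A disk bounded by $\eta$ and transverse to $U$ has as its preimage a Seifert surface for $L$. This surface induces the lifted longitudes, so they have linking number zero with $L$.

Over $E(U \cup \eta)$, the cover $\Sigma_q(U(J)) \to S^3$ is given by the map to $\Z/q\Z$ that sends $\mu_U$ to $1$ and $\mu_\eta=\lambda_J$ to $0$. This does not depend on $J$, so the preimage of $E(\eta)$ is $E(L)$, as it is for $J=O$. The generator $\mu_J=\lambda_\eta$ of $H_1(E(J))$ is sent to $\lk(U, \eta) \equiv 0$. Hence the preimage of $E(J)$ consists of $q$ copies of $E(J)$, attached with $\mu_J=\ell_i$ and $\lambda_J=m_i$.
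\end{proof}

\section{Computations}
\label{sec:comp}
We now estimate $d(\Sigma_q(K_n))$ from both sides. The lower bound uses only the cabling pattern.

\begin{lemma}
\label{lem:lower}
If $q$ divides $n$, then $d(\Sigma_q(J_{n,-1})) \geq 0$ for every knot $J$.
\end{lemma}

\begin{proof}
We have $J_{n,-1}=U(J)$, where $U$ is the $(n,-1)$ curve on a Heegaard torus of $S^3$ and $\eta$ is the core of one of the complementary solid tori, with $\lk(U,\eta)=n$. The curve $U$ runs once along the solid torus with core $\eta$. Thus $U$ is unknotted, and $\eta$ is isotopic in the complement of $U$ to a parallel copy of $U$ on the Heegaard torus. Sliding the torus along itself exchanges these two parallel curves.

Now $U$ is the closure of the braid $\beta=\sigma_1^{-1} \cdots \sigma_{n-1}^{-1}$ with axis $\eta$. By the symmetry just described, $\eta$ is the closure of $\beta$ with axis $U$. The preimage $L$ of $\eta$ in $\Sigma_q(U)$ is therefore the closure of $\beta^q$, a diagram in which all crossings are negative.

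Like any diagram, this one can be turned into a diagram of the unlink by changing some crossings. Read backwards, these changes lead from the unlink to $L$, and each replaces a positive crossing by a negative one. Lemmas \ref{lem:cover}, \ref{lem:crossing}, and \ref{lem:values}(\ref{it:unlink}) give
\[ d(\Sigma_q(J_{n,-1})) = d(Y(L;J)) \geq d(S^3) = 0. \qedhere \]
\end{proof}

For the upper bound, we take the trefoil as the companion.

\begin{lemma}
\label{lem:upper}
For all $n$ and $q$, the manifold $\Sigma_q(K_n)$ is a homology sphere with $d(\Sigma_q(K_n)) \leq 0$. If $q$ does not divide $n$, then $d(\Sigma_q(K_n)) \leq -2$.
\end{lemma}

\begin{proof}
Let $W \cup \eta$ be the Whitehead link for which $W \subset E(\eta)$ is the positively clasped pattern, so that $W(T)=D$. Let $U$ be the $(n,-1)$-cable of $W$, lying in the interior of a thin neighborhood of $W$. Then $U$ is unknotted and $\lk(U,\eta)=0$. Since $W$ bounds a surface in $E(\eta)$, its Seifert framing is carried to that of $D$, and so $U(T)=K_n$.

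By Lemma \ref{lem:cover}, $\Sigma_q(K_n)$ is the homology sphere $Y(L;T)$, where $L$ is the preimage of $\eta$ in $\Sigma_q(U)$. Changing one positive crossing unknots $T$. Thus Lemmas \ref{lem:crossing} and \ref{lem:values}(\ref{it:O}) give
\begin{equation}
\label{eqn:chain}
d(\Sigma_q(K_n)) \leq d(Y(L; T, O, \ldots, O)) \leq d(Y(L;O)) = 0.
\end{equation}

Suppose that $q$ does not divide $n$. We claim that $L_1$ is unknotted and that $\lk(\ell_1, L_1)=-2$. Given the claim, the middle term of \eqref{eqn:chain} is at most $-2$ by Lemma \ref{lem:values}(\ref{it:half}) and \eqref{eqn:half}, which completes the proof.

The components of the Whitehead link are exchanged by an isotopy of $S^3$; see \cite{Rolfsen}. Hence $\eta$ is the positively clasped Whitehead curve in the unknotted solid torus $V=E(W)$, which is disjoint from $U$. Explicitly, $V=A \times [0,1]$ for a planar annulus $A$, and the diagram of $\eta$ in $A$ is a long thin loop that stretches once around $A$ and hooks itself in two positive crossings. See Figure \ref{fig:clasp}. The writhe is two, so if $b$ is the blackboard longitude, then
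\[ \lambda_\eta = b-2\mu_\eta. \]

The core of $V$ links $U$ exactly $n$ times. Each component of the preimage of $V$ in $\Sigma_q(U)$ is therefore of the form $\widetilde{A} \times [0,1]$, where $\widetilde{A} \to A$ is the connected cover of degree $r=q/\gcd(n,q)$. The diagram of $\eta$ lifts to a closed chain of $r$ loops in $\widetilde{A}$, each hooked to the next. Since $q \nmid n$, we have $r \geq 2$, and so no loop crosses itself. Thus $L_1$ projects to a null-homotopic simple closed curve in $\widetilde{A}$. It follows that $L_1$ bounds a disk in $\widetilde{A} \times [0,1]$ and that the lift $\widetilde{b}$ of $b$ is its Seifert longitude. By Lemma \ref{lem:cover}, $\ell_1=\widetilde{b}-2m_1$, which proves the claim.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\clasp{0cm}{black}{black}
\draw[gray] (-1.5,1) -- (1.5,1) (-1.5,-1) -- (1.5,-1);
\draw[gray,dashed] (-1.5,-1) -- (-1.5,1) (1.5,-1) -- (1.5,1);
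\node at (-1,0.25) {$\eta$};
\node at (0,-1.4) {$A$};
\clasp{4.5cm}{black}{blue}
\clasp{7.5cm}{blue}{black}
\draw[gray] (3,1) -- (9,1) (3,-1) -- (9,-1);
\draw[gray,dashed] (3,-1) -- (3,1) (9,-1) -- (9,1);
\node[blue] at (6,0.25) {$L_1$};
\node at (6,-1.4) {$\widetilde{A}$};
\end{tikzpicture}
\caption{Left, the curve $\eta$. Right, its preimage in $\widetilde{A} \times [0,1]$ when $r=2$. The dashed sides of each rectangle are identified, and the upper strands point to the right.}
\label{fig:clasp}
\end{figure}

\begin{proof}[Proof of Proposition \ref{prop:divides}]
By Lemma \ref{lem:upper}, $\Sigma_q(K_n)$ is a homology sphere whose correction term is non-positive, and negative when $q \nmid n$. When $q \mid n$, it is also non-negative by Lemma \ref{lem:lower} with $J=D$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
It remains to combine the two propositions of the introduction.

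\begin{proof}[Proof of Theorem \ref{thm:main}]
The knot $D$ has Alexander polynomial one and the $(n,-1)$ torus knot is trivial, so $\Delta_{K_n}(t)=\Delta_D(t^n)=1$. By Freedman's theorem, every $K_n$ represents an element of $\cC_{TS}$.

Consider a linear combination $\varphi=\sum_{q \leq Q} a_q \delta_q$, where $q$ and $Q$ are prime powers and $a_Q \neq 0$. Let $n=\lcm(1, 2, \ldots, Q-1)$. Every $q<Q$ divides $n$, while the prime power $Q$ does not. By Proposition \ref{prop:divides},
\[ \varphi(K_n) = a_Q \, \delta_Q(K_n) \neq 0. \]
Hence the restrictions of the $\delta_q$ are linearly independent in $\Hom(\cC_{TS}, \Z)$. The group $\cC_{TS}$ is countable, so Proposition \ref{prop:algebra} provides the summand.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The preceding proof applies to any subgroup of $\cC$ that contains the classes of all the $K_n$. Both $\cC_\Delta$ and $\cA$ are such subgroups.
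\end{proof}

\end{document}
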